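\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb R}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\W}{W^{1,p}_0(\Omega)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{\bf A short existence proof for the Brezis--Nirenberg problem for the $(p,q)$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Ho, Perera and Sim for critical $(p,q)$-Laplacian problems in a bounded domain. The test function is a Sobolev extremal lowered by a constant, and one choice of this constant covers the whole range of exponents.
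\end{abstract}

\section{Introduction}

This note concerns the Dirichlet problem
\begin{equation} \label{model}
\left\{\begin{aligned}
- \Delta_p\, u - \Delta_q\, u & = b\, |u|^{s-2}\, u + |u|^{p^\ast - 2}\, u && \text{in } \Omega\\
u & = 0 && \text{on } \partial \Omega.
\end{aligned}\right.
\end{equation}
Here $\Omega \subset \R^N$ is a bounded domain, $1 < q < p < N$, $p^\ast = Np/(N-p)$, $1 < s < p^\ast$, and $b > 0$. The early results on this analog of the problem of Brezis and Nirenberg \cite{BN} restrict the size of $b$. Li and Zhang \cite{LZ} found infinitely many solutions for $s < q$ and small $b$, Yin and Yang \cite{YY} found a nontrivial solution for $s > p$ and large $b$, and Candito et al.\ \cite{CMP} treated $s = p$. Ho, Perera and Sim \cite{HPS} removed the restriction on $b$ in the following range of exponents, which reappears for double phase problems in Colasuonno and Perera \cite{CP}.

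\begin{theorem}[{\cite[Theorem 1.1]{HPS}}] \label{thm:model}
If
\begin{equation} \label{range}
\max \set{\frac{N^2 (p-1)}{(N-1)(N-p)},\, \frac{Nq}{N-p}} < s < p^\ast,
\end{equation}
then for every $b > 0$ problem \eqref{model} admits a nontrivial weak solution.
\end{theorem}

Our purpose is to give a simpler proof of this theorem, and of its version for general nonlinearities (Theorem \ref{thm:main}). The difficulty is to push the mountain pass level below the compactness threshold. In \cite{HPS} a Sobolev extremal $U$, concentrated at scale $\eps$, is multiplied by a cut-off function of radius $\eps^\kappa$. The argument there uses two-sided asymptotics from Dr\'abek and Huang \cite{DH}, with three regimes for $q$ and three for $s$, and an expansion of the point where the energy is maximal on a ray. It then splits into two cases, in one of which $\kappa$ is found from a system of inequalities.

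We use instead a rescaling of $(U-h)^+$, where $h$ is a small constant. Lowering $U$ in this way does not increase its gradient at any point, and it costs only $O(h)$ in the critical term. We choose the scale so that the support also has measure $O(h)$. The $q$-Laplacian term is then controlled by the inequality $|\xi|^q \le 1 + |\xi|^m$ for a suitable $m > q$. There are no cases to distinguish, and the maximum point on the ray need not be located. The same test function also gives the companion result of \cite{HPS} for a small multiple of the $q$-Laplacian (Theorem \ref{thm:small}). We do not consider the nonexistence result of that paper.

The variational scheme is that of \cite{BN}, and the idea of letting the support shrink is taken from \cite{HPS}. Truncating an extremal in its values is a known device. The closest work known to us is on fractional problems: Mosconi et al.\ \cite{MPSY} compose the extremal with a piecewise linear function, and Marano and Mosconi \cite{MM2} estimate the lower order seminorms of that truncation by passing through a larger exponent. What is new here is the choice of truncation and height that reduces the level estimate to a few lines. The compactness argument is standard, and is included so that no lemma of \cite{HPS} is needed. More background can be found in the survey \cite{MM1}.

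\section{Statement of results}

Let $\nu > 0$. We work with the more general problem
\begin{equation} \label{problem}
\left\{\begin{aligned}
- \Delta_p\, u - \nu\, \Delta_q\, u & = f(x,u) + |u|^{p^\ast - 2}\, u && \text{in } \Omega\\
u & = 0 && \text{on } \partial \Omega,
\end{aligned}\right.
\end{equation}
where $f$ is a Carath\'eodory function. Put $F(x,t) = \int_0^t f(x,\tau)\, d\tau$, and write $\lambda_1$ and $\mu_1$ for the first Dirichlet eigenvalues of $-\Delta_p$ and $-\Delta_q$ in $\Omega$. Our hypotheses are that
\begin{align}
|f(x,t)| & \le a\, (1 + |t|^{r-1}) && \text{for a.a. } x \in \Omega \text{ and all } t \in \R, \label{f1}\\[4pt]
F(x,t) & \le \frac{\lambda}{p}\, |t|^p + \frac{\nu \mu_1}{q}\, |t|^q && \text{for a.a. } x \in \Omega \text{ and } |t| < \delta, \label{f2}\\[4pt]
F(x,t) & \ge b\, t^s && \text{for a.a. } x \in B_\rho \text{ and all } t \ge 0, \label{f3}
\end{align}
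for some $a, b, \delta > 0$, $r \in (p,p^\ast)$, $\lambda \in (0,\lambda_1)$, $s \in (q,p^\ast)$, and some ball $B_\rho \subset \Omega$ of radius $\rho$. After a translation, $B_\rho$ is centered at the origin.

We give $\W$ the norm $\norm{u} = (\int_\Omega |\nabla u|^p\, dx)^{1/p}$. By a weak solution of \eqref{problem} we mean a critical point in $\W$ of the $C^1$-functional
\[
E(u) = \int_\Omega \left(\frac{1}{p}\, |\nabla u|^p + \frac{\nu}{q}\, |\nabla u|^q - F(x,u) - \frac{1}{p^\ast}\, |u|^{p^\ast}\right) dx.
\]
Throughout, $C$ denotes positive constants that may change from line to line. By \eqref{f1}, inequality \eqref{f2} holds for all $t$ once $C\, |t|^r$ is added to its right-hand side. Hence
\begin{equation} \label{geometry}
E(u) \ge \frac{1}{p} \left(1 - \frac{\lambda}{\lambda_1}\right) \norm{u}^p - C \norm{u}^r - C \norm{u}^{p^\ast}.
\end{equation}

The main theorem is the following. For $\nu = 1$ it is \cite[Theorem 2.1]{HPS}.

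\begin{theorem} \label{thm:main}
Suppose that \eqref{f1}--\eqref{f3} hold with $s$ in the range \eqref{range}. Then problem \eqref{problem} admits a nontrivial weak solution.
\end{theorem}

\begin{remark}
The two cases listed in \cite{HPS}, $q < N(p-1)/(N-1)$ and $q \ge N(p-1)/(N-1)$, record which entry of the maximum in \eqref{range} is the larger. Theorem \ref{thm:model} is the special case $\nu = 1$, $f(x,t) = b\, |t|^{s-2}\, t$. Indeed, this $f$ satisfies \eqref{f1} with any $r \in (\max \set{p,s},p^\ast)$, it satisfies \eqref{f2} because $s > q$, and it satisfies \eqref{f3} with $b/s$ in place of $b$.
\end{remark}

When $\nu$ is small, more values of $s$ are allowed.

\begin{theorem} \label{thm:small}
Let $q < s < p^\ast$. If $N < p^2$, suppose also that $s < p$ or $s > p^\ast - p/(p-1)$. There is a $\nu_0 = \nu_0(N,p,q,s,b,\rho) > 0$ such that problem \eqref{problem} admits a nontrivial weak solution whenever $0 < \nu < \nu_0$ and \eqref{f1}--\eqref{f3} hold.
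\end{theorem}

\begin{remark}
This corresponds to \cite[Theorems 1.2 and 2.9]{HPS}, with two differences in the wording. First, \eqref{f2} is stated there without the factor $\nu$. That factor is needed, there as here, for the origin to be a local minimizer of $E$, and it makes no difference for $f(x,t) = b\, |t|^{s-2}\, t$. Second, \cite[Theorem 1.2]{HPS} names $\nu_0$ before $b$, but the $\nu_0$ constructed there depends on $b$, as does ours. We make no claim of uniformity as $b \to 0$.
\end{remark}

\section{Preliminaries}

Besides elementary facts about Sobolev spaces, we use two classical results.

\medskip

\noindent{\em The sharp Sobolev inequality} (Aubin \cite{A}, Talenti \cite{T}). Let $S$ be the best constant in $S\, (\int_{\R^N} |u|^{p^\ast} dx)^{p/p^\ast} \le \int_{\R^N} |\nabla u|^p\, dx$, and put $K = S^{N/p}$. For a suitable constant $c_{N,p} > 0$, the function
\[
U(y) = c_{N,p} \left(1 + |y|^{p/(p-1)}\right)^{-(N-p)/p}
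\]
satisfies $\int_{\R^N} |\nabla U|^p\, dy = \int_{\R^N} U^{p^\ast} dy = K$.

\medskip

\noindent{\em The mountain pass theorem} (see \cite[Theorem 2.2]{BN}). Let $E$ be a $C^1$-functional on a Banach space with $E(0) = 0$. Suppose that $\inf_{\norm{u} = R} E(u) > 0$ for some $R > 0$, and that $E(e) < 0$ for some $e$ with $\norm{e} > R$. Then there is a sequence $(u_j)$ such that $E'(u_j) \to 0$ and $E(u_j) \to c$, where $0 < c \le \max_{0 \le t \le 1} E(te)$.

\subsection{A compactness result}

The next proposition is \cite[Proposition 3.1]{HPS}, which follows Gazzola and Ruf \cite{GR} and Arioli and Gazzola \cite{AG}. To identify the weak limit we use the truncation method of Boccardo and Murat \cite{BM} (see also de Valeriola and Willem \cite{VW}).

\begin{proposition} \label{prop:compact}
Assume \eqref{f1}. If $E'(u_j) \to 0$ and $E(u_j) \to c \in (0,K/N)$, then a subsequence of $(u_j)$ converges weakly to a nonzero critical point of $E$.
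\end{proposition}

\begin{proof}
We pass to subsequences without relabeling. By \eqref{f1},
\begin{equation} \label{growth}
|F(x,t)| + |t f(x,t)| \le C\, (|t| + |t|^r).
\end{equation}
Since $q < p < r < p^\ast$, it follows that $E(u_j) - \frac{1}{r}\, E'(u_j)\, u_j \ge (\frac{1}{p} - \frac{1}{r}) \norm{u_j}^p - C$. So $(u_j)$ is bounded, and we may assume that $u_j \to u$ weakly in $\W$, strongly in $L^r(\Omega)$, and a.e.

\smallskip

{\em The limit is a critical point.} Put $A(\xi) = |\xi|^{p-2}\, \xi + \nu\, |\xi|^{q-2}\, \xi$ and $g_j = f(x,u_j) + |u_j|^{p^\ast - 2}\, u_j$. The sequences $(A(\nabla u_j))$ and $(g_j)$ are bounded in $L^{p'}$ and $L^{(p^\ast)'}$, respectively. By the Cauchy--Schwarz inequality,
\[
D_j := \big(A(\nabla u_j) - A(\nabla u)\big) \cdot \nabla (u_j - u) \ge \big(|\nabla u_j|^{p-1} - |\nabla u|^{p-1}\big) \big(|\nabla u_j| - |\nabla u|\big) \ge 0.
\]
The functions $z_j = \arctan\, (u_j - u)$ are bounded in $\W$ and tend to $0$ in $L^{p^\ast}(\Omega)$ by dominated convergence. So they tend weakly to $0$ in $\W$, and
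\[
\int_\Omega \frac{D_j}{1 + (u_j - u)^2}\, dx = E'(u_j)\, z_j + \int_\Omega g_j\, z_j\, dx - \int_\Omega A(\nabla u) \cdot \nabla z_j\, dx \to 0.
\]
Thus we may assume that $D_j \to 0$ a.e. At a point where $D_j \to 0$, the sequence $(\nabla u_j)$ is bounded by the lower bound for $D_j$, and its only cluster point is $\nabla u$ because $A$ is continuous and strictly monotone. Hence $\nabla u_j \to \nabla u$ a.e. A bounded sequence in $L^m$, $1 < m < \infty$, that converges a.e.\ converges weakly to the same limit. Applying this to $A(\nabla u_j)$ and $g_j$ gives $E'(u)\, v = \lim E'(u_j)\, v = 0$ for all $v \in \W$.

\smallskip

{\em The limit is nonzero.} Suppose that $u = 0$. By \eqref{growth}, the integrals of $F(x,u_j)$ and $u_j f(x,u_j)$ tend to $0$. We may assume that $\norm{u_j}^p \to \alpha$ and $\nu \int_\Omega |\nabla u_j|^q\, dx \to \beta$. Then $E'(u_j)\, u_j \to 0$ gives $\int_\Omega |u_j|^{p^\ast} dx \to \alpha + \beta$, so
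\[
c = \frac{\alpha}{N} + \left(\frac{1}{q} - \frac{1}{p^\ast}\right) \beta, \qquad S\, (\alpha + \beta)^{p/p^\ast} \le \alpha.
\]
If $\alpha = 0$, then $\beta = 0$ and $c = 0$. If $\alpha > 0$, then $\alpha \ge S^{N/p}$ and $c \ge K/N$. Both are excluded.
\end{proof}

\subsection{Some estimates}

For $\eps, h > 0$, define the compactly supported Lipschitz function
\begin{equation} \label{test}
w(x) = \frac{1}{\eps} \left(U\big(\eps^{-p^\ast/N} x\big) - h\right)^+.
\end{equation}
Note that $1/\eps$ is the amplitude of the rescaling. From now on, integrals are taken over $\R^N$, and the constants $C$ do not depend on $\eps$, $h$, $\nu$, or $f$.

\begin{lemma} \label{lem:test}
The function $w$ satisfies
\begin{gather}
w(x) = 0 \quad \text{for } |x| \ge C \left(\eps^p/h^{p-1}\right)^{1/(N-p)}, \label{support}\\[4pt]
\int |\nabla w|^p\, dx \le K, \qquad K - Ch \le \int w^{p^\ast} dx \le K, \label{critical}\\[4pt]
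\int |\nabla w|^m\, dx \le C\, \eps^{p^\ast - m p^\ast/p} \quad \text{for each fixed } m > \frac{N(p-1)}{N-1}, \label{gradient}\\[4pt]
\int w^s\, dx = \eps^{p^\ast - s} \int \big((U-h)^+\big)^s\, dy. \label{gain}
\end{gather}
\end{lemma}

\begin{proof}
The formula for $U$ gives
\[
U(y) \le C\, (1 + |y|)^{-(N-p)/(p-1)}, \qquad |\nabla U(y)| \le C\, (1 + |y|)^{-(N-1)/(p-1)}.
\]
The first bound yields \eqref{support} and the integrability of $U^{p^\ast - 1}$. The second yields the integrability of $|\nabla U|^m$. Now substitute $x = \eps^{p^\ast/N} y$, so that $dx = \eps^{p^\ast} dy$. This gives \eqref{gain}. It also gives \eqref{critical} and \eqref{gradient}, since
\[
|\nabla w(x)| \le \eps^{-p^\ast/p}\, |\nabla U(y)|, \qquad U^{p^\ast} - p^\ast h\, U^{p^\ast - 1} \le \big((U-h)^+\big)^{p^\ast} \le U^{p^\ast}. \qedhere
\]
\end{proof}

\begin{proposition} \label{prop:criterion}
There is a $\theta = \theta(N,p,q,s,b,\rho) > 0$ with the following property. If \eqref{f1}--\eqref{f3} hold, and some $w$ of the form \eqref{test} is supported in $B_\rho$ and satisfies
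\begin{equation} \label{criterion}
h + \nu \int |\nabla w|^q\, dx \le \theta \int w^s\, dx,
\end{equation}
then problem \eqref{problem} admits a nontrivial weak solution.
\end{proposition}

\begin{proof}
The function $\varphi(t) = K\, (t^p/p - t^{p^\ast}/p^\ast)$ increases on $[0,1]$ to its maximum $\varphi(1) = K/N$. Fix $T > 1$ with $\varphi(T) < 0$, and put $I = \int w^s\, dx$. Then $I > 0$ by \eqref{criterion}, and $I \le C$ by \eqref{critical} and H\"older's inequality on $B_\rho$. For $0 \le t \le T$, \eqref{f3}, \eqref{critical}, and \eqref{criterion} give
\begin{equation} \label{ray}
E(tw) \le \varphi(t) + C \left(h + \nu \int |\nabla w|^q\, dx\right) - b\, t^s I \le \varphi(t) + (C \theta - b\, t^s)\, I.
\end{equation}
If $\theta$ is small enough, the last term is less than $\varphi(1) - \varphi(1/2)$ on $[0,1/2]$ and is negative on $[1/2,T]$. Therefore
\[
\max_{0 \le t \le T}\, E(tw) < \frac{K}{N}, \qquad E(Tw) < 0.
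\]
By \eqref{geometry}, the mountain pass theorem applies with $e = Tw$ and any sufficiently small $R$. It gives a sequence as in Proposition \ref{prop:compact}, and hence a nontrivial solution.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Take
\[
h = \eps^{N/(N-1)}
\]
in \eqref{test} and let $\eps \to 0$. By \eqref{support}, $w$ is supported in a ball of radius $C \eps^{1/(N-1)}$ about the origin. For small $\eps$ this ball lies in $B_\rho$, and its measure is at most $Ch$.

The first entry of the maximum in \eqref{range} equals $p^\ast - N/(N-1)$, so $h = o(\eps^{p^\ast - s})$. Moreover, multiplying \eqref{range} by $p/p^\ast = (N-p)/N$ shows that we can fix $m$ with
\[
\max \set{\frac{N(p-1)}{N-1},\, q} < m < \frac{sp}{p^\ast}.
\]
Using $|\nabla w|^q \le 1 + |\nabla w|^m$ on the support of $w$, and then \eqref{gradient}, we get
\[
\int |\nabla w|^q\, dx \le Ch + C\, \eps^{p^\ast - m p^\ast/p} = o(\eps^{p^\ast - s}).
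\]
On the other hand, $\int w^s\, dx \ge \eps^{p^\ast - s}/C$ for small $\eps$ by \eqref{gain}, since $(U-h)^+$ increases to $U$ as $h$ decreases to $0$. So \eqref{criterion} holds for small $\eps$, and Proposition \ref{prop:criterion} gives the solution.
\end{proof}

\subsection{Proof of Theorem \ref{thm:small}}

\begin{proof}
This time take $h = M \eps^{p/(p-1)}$. By \eqref{support}, we can fix $M$ so large that $w$ is supported in $B_\rho$ for every $\eps$. With $s_1 = p^\ast - p/(p-1)$, \eqref{gain} reads
\begin{equation} \label{quotient}
\frac{1}{h} \int w^s\, dx = \frac{\eps^{s_1 - s}}{M} \int \big((U-h)^+\big)^s\, dy.
\end{equation}
We claim that this tends to infinity as $\eps \to 0$. Since $s_1 - p$ has the sign of $p^2 - N$, the hypothesis leaves three possibilities.
\begin{itemize}
\item If $s > s_1$, the claim is immediate.
\item If $s = s_1 = p$, so that $N = p^2$, it follows by monotone convergence, because $U^p$ decays like $|y|^{-N}$ and is not integrable.
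\item If $s < p$, note that for small $h$ we have $U \ge 2h$ on a ball of radius $h^{-(p-1)/(N-p)}/C$. Then \eqref{gain} gives
\[
\int w^s\, dx \ge \frac{1}{C}\, \eps^{p^\ast - s}\, h^{s - N(p-1)/(N-p)} \ge \frac{1}{C}\, h^{s/p},
\]
and the claim follows.
\end{itemize}
Fix $\eps$ so that \eqref{quotient} is at least $2/\theta$, and put $\nu_0 = h \big/ \int |\nabla w|^q\, dx$. Then \eqref{criterion} holds for all $\nu \in (0,\nu_0)$, and Proposition \ref{prop:criterion} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG}
G.~Arioli and F.~Gazzola, Some results on $p$-Laplace equations with a critical growth term, {\em Differential Integral Equations} 11 (1998), 311--326.

\bibitem{A}
T.~Aubin, Probl\`emes isop\'erim\'etriques et espaces de Sobolev, {\em J. Differential Geom.} 11 (1976), 573--598.

\bibitem{BM}
L.~Boccardo and F.~Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, {\em Nonlinear Anal.} 19 (1992), 581--597.

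\bibitem{BN}
H.~Brezis and L.~Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, {\em Comm. Pure Appl. Math.} 36 (1983), 437--477.

\bibitem{CMP}
P.~Candito, S.~A. Marano, and K.~Perera, On a class of critical $(p,q)$-Laplacian problems, {\em NoDEA Nonlinear Differential Equations Appl.} 22 (2015), 1959--1972.

\bibitem{CP}
F.~Colasuonno and K.~Perera, Critical growth double phase problems: the local case and a Kirchhoff type case, arXiv:2306.04762.

\bibitem{VW}
S.~de Valeriola and M.~Willem, On some quasilinear critical problems, {\em Adv. Nonlinear Stud.} 9 (2009), 825--836.

\bibitem{DH}
P.~Dr\'abek and Y.~X. Huang, Multiplicity of positive solutions for some quasilinear elliptic equation in $\R^N$ with critical Sobolev exponent, {\em J. Differential Equations} 140 (1997), 106--132.

\bibitem{GR}
F.~Gazzola and B.~Ruf, Lower-order perturbations of critical growth nonlinearities in semilinear elliptic equations, {\em Adv. Differential Equations} 2 (1997), 555--572.

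\bibitem{HPS}
K.~Ho, K.~Perera, and I.~Sim, On the Brezis-Nirenberg problem for the $(p,q)$-Laplacian, arXiv:2210.00680.

\bibitem{LZ}
G.~Li and G.~Zhang, Multiple solutions for the $p$\&$q$-Laplacian problem with critical exponent, {\em Acta Math. Sci. Ser. B (Engl. Ed.)} 29 (2009), 903--918.

\bibitem{MM1}
S.~A. Marano and S.~Mosconi, Some recent results on the Dirichlet problem for $(p,q)$-Laplace equations, {\em Discrete Contin. Dyn. Syst. Ser. S} 11 (2018), 279--291.

\bibitem{MM2}
S.~A. Marano and S.~Mosconi, Quantitative truncation estimates for fractional Hardy-Sobolev optimizers, arXiv:1907.06892.

\bibitem{MPSY}
S.~Mosconi, K.~Perera, M.~Squassina, and Y.~Yang, The Brezis-Nirenberg problem for the fractional $p$-Laplacian, {\em Calc. Var. Partial Differential Equations} 55 (2016), Art.~105.

\bibitem{T}
G.~Talenti, Best constant in Sobolev inequality, {\em Ann. Mat. Pura Appl. (4)} 110 (1976), 353--372.

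\bibitem{YY}
H.~Yin and Z.~Yang, Multiplicity of positive solutions to a $p$-$q$-Laplacian equation involving critical nonlinearity, {\em Nonlinear Anal.} 75 (2012), 3021--3035.

\end{thebibliography}

\end{document}
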